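\documentclass[11pt]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{LEM}{Lemma}[section]
\newtheorem{CLA}{Claim}[section]

\newcommand{\pf}{\noindent\textbf{Proof}.\quad}
\newcommand{\qqed}{\hfill $\blacksquare$}
\newcommand{\oC}{\overrightarrow{C}}
\newcommand{\iC}{\overleftarrow{C}}

\begin{document}
\title{A short proof that 2-tough $2K_2$-free graphs are hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\emph{\textbf{Abstract}.}
Shan proved that every 3-tough $2K_2$-free graph of order at least three is
hamiltonian, and Ota and Sanka extended this to 2-tough graphs. We give a
one-page proof of both results that relies only on Hall's theorem.

\medskip
\noindent\emph{\textbf{Keywords}.} Toughness; Hamiltonian cycle;
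$2K_2$-free graph; Hall's theorem

\section{Introduction}

All graphs here are finite and simple. For a vertex $v$ of a graph $G$, let
$N(v)$ be its neighborhood and $d(v)$ its degree. For $X\subseteq V(G)$, let
$N(X)$ consist of the vertices outside $X$ that have a neighbor in $X$. We
write $u\sim v$ when $u$ and $v$ are adjacent, and $c(G)$ for the number of
components of $G$.

Following Chv\'atal~\cite{Chvatal}, we call $G$ \emph{$t$-tough} if
$c(G-S)\ge 2$ implies $|S|\ge t\cdot c(G-S)$ for all $S\subseteq V(G)$.
Chv\'atal conjectured that, for some constant $t_0$, all $t_0$-tough graphs
of order at least three are hamiltonian. Examples of Bauer, Broersma and
Veldman~\cite{BBV} rule out every $t_0<9/4$. A proof of the conjecture has
been announced in the recent preprint~\cite{announce}, which we do not use.

A graph is \emph{$2K_2$-free} if any two of its vertex-disjoint edges are
joined by a third edge. For this class, Broersma, Patel and
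Pyatkin~\cite{BPP} showed that toughness 25 suffices. Shan~\cite{Shan}
lowered the constant to 3, and Ota and Sanka~\cite{OS} lowered it to 2.
Recently Chen, Fan and Liu~\cite{CFL} obtained $3/2$, which cannot be
improved even for split graphs~\cite{Chvatal,KLM}.

The proofs in~\cite{Shan} and~\cite{OS} begin with the 2-factor theorem of
Enomoto, Jackson, Katerinis and Saito~\cite{EJKS}. They take a 2-factor with
the fewest cycles, sort its vertices into types, and use many cycle-merging
cases and iterated path rotations to contradict toughness. The proof
in~\cite{CFL} begins with a cycle through a maximum independent set, turns it
by repeated exchanges into a cycle missing one vertex, and then uses a second
maximum independent set and path rotations. We give a much shorter proof of
the theorem of Ota and Sanka, and hence of Shan's theorem.

\begin{THM}\label{main}
Every $2$-tough $2K_2$-free graph of order at least three is hamiltonian.
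In particular, so is every $3$-tough $2K_2$-free graph of order at least
three.
\end{THM}

Let $n$ be the order of the graph. The idea is to cover the vertices of
degree less than $n/3$ first. They form an independent set, and Hall's
theorem yields a cycle through all of them. A longest such cycle can miss
only vertices of degree less than $n/3$, so it misses none.

The ingredients have precedents. Claim~\ref{low} below, and the degree bound
for a vertex missed by the cycle, are essentially Claims~2.14 and~2.15(1)
of~\cite{Shan} and Lemmas~3.2 and~3.3 of~\cite{OS} (numbered as in the arXiv
versions), where they serve the analysis of a 2-factor. Chen, Fan and
Liu~\cite[Lemmas~2.4--2.6]{CFL} obtain a cycle through an independent set
from Hall's theorem by linking the end edges of paths; Claim~\ref{cycle} is
a one-step version of that construction, available at toughness 2.
Claim~\ref{succ} is the classical argument of Chv\'atal and
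Erd\H{o}s~\cite{CE}. That $2K_2$-free graphs have cycles meeting every edge
goes back to Veldman~\cite{Veldman}; see also~\cite{GP}. Our contribution is
to prescribe the low-degree vertices as the set the cycle must contain. This
choice removes the 2-factor, the vertex types and the rotations altogether.

The argument does not reach the constant $3/2$ of~\cite{CFL}. On the other
hand, it uses toughness only once, to show that $|N(X)|\ge 2|X|$ for every
independent set $X$. It therefore applies to every $2K_2$-free graph of
order at least three with this property.

\section{Proof of Theorem~\ref{main}}

The only result we quote is Hall's theorem.

\begin{LEM}[Hall~\cite{Hall}]\label{hall}
Let $A_1,\dots,A_m$ be finite sets, not necessarily distinct. If
$|\bigcup_{j\in J}A_j|\ge |J|$ for all $J\subseteq\{1,\dots,m\}$, then one
can choose an element from each $A_j$ so that the $m$ chosen elements are
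distinct.
\end{LEM}

On an oriented cycle $C$, the vertex following $x$ is $x^+$, and
$S^+=\{x^+ : x\in S\}$ for $S\subseteq V(C)$. The paths from $x$ to $y$
along $C$ with and against the orientation are $x\oC y$ and $x\iC y$,
respectively.

\medskip
\noindent\textbf{Proof of Theorem~\ref{main}}.\quad
Let $G$ be a 2-tough $2K_2$-free graph of order $n\ge 3$. We may assume that
$G$ is not complete. Every independent set $X$ of $G$ satisfies
\begin{equation}\label{expand}
|N(X)|\ge 2|X|,\qquad\text{and hence}\qquad |X|\le n/3 .
\end{equation}
Indeed, let $X\neq\emptyset$. Each vertex of $X$ is a component of $G-N(X)$,
so toughness gives the first inequality unless $G-N(X)$ is a single vertex.
In that case $|X|=1$ and $|N(X)|=n-1\ge 2$. Also, since $G$ is $2K_2$-free,
\begin{equation}\label{free}
\text{for each edge $uv$, the vertices adjacent to neither $u$ nor $v$
form an independent set.}
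\end{equation}
Let
\[
L=\{v\in V(G) : d(v)<n/3\}.
\]

\begin{CLA}\label{low}
The set $L$ is independent.
\end{CLA}

\pf If $u,v\in L$ are adjacent, then the independent set in~\eqref{free} has
at least $n-d(u)-d(v)>n/3$ vertices, contrary to~\eqref{expand}.
\qed

\begin{CLA}\label{cycle}
Some cycle of $G$ contains all vertices of $L$.
\end{CLA}

\pf Choose an independent set $I=\{x_1,\dots,x_k\}\supseteq L$ with
$k\ge 2$. This is possible even if $|L|\le 1$, because $G$ is not complete
and each vertex of $L$ has degree less than $n-1$. By~\eqref{expand},
Lemma~\ref{hall} applies to the family in which each $N(x_i)$ is listed
twice. So there are $2k$ distinct vertices $a_1,b_1,\dots,a_k,b_k$ with
$a_i,b_i\in N(x_i)$. None of them lies in $I$, as $I$ is independent.

Read indices modulo $k$. The disjoint edges $x_ib_i$ and $a_{i+1}x_{i+1}$
are joined by an edge, and $x_i\not\sim x_{i+1}$. Thus at least one of
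\[
x_i\,b_i\,x_{i+1},\qquad x_i\,a_{i+1}\,x_{i+1},\qquad
x_i\,b_i\,a_{i+1}\,x_{i+1}
\]
is a path of $G$; choose one and call it $P_i$. The interiors of
$P_1,\dots,P_k$ are nonempty, pairwise disjoint, and disjoint from $I$.
Hence $P_1\cup\dots\cup P_k$ is a cycle containing $I$.
\qed

\medskip
Let $C$ be longest among the cycles containing $L$, and orient it. Suppose
that $C$ is not hamiltonian. Let $H$ be a component of $G-V(C)$, and put
$S=N(V(H))\subseteq V(C)$.

\begin{CLA}\label{succ}
The set $S^+$ is independent and disjoint from $S$.
\end{CLA}

\pf Any two distinct vertices $x,y\in S$ are the ends of a path $xQy$ whose
interior is nonempty and lies in $H$. If $y=x^+$, replace the edge $xy$ of
$C$ by $Q$. This gives a longer cycle containing $V(C)\supseteq L$, a
contradiction. So $S\cap S^+=\emptyset$. If $x^+\sim y^+$, then
$xQy\iC x^+y^+\oC x$ is again a longer cycle containing $V(C)$. So $S^+$ is
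independent.
\qed

\medskip
Suppose first that $H$ is a single vertex $v$. Then $S=N(v)$, and by
Claim~\ref{succ} the set $S^+\cup\{v\}$ is independent. It has $d(v)+1$
vertices, so $d(v)<n/3$ by~\eqref{expand}. Thus $v\in L\subseteq V(C)$, a
contradiction.

Therefore $H$ has an edge. Let $R=V(G)-V(H)-S$. No vertex of $R$ has a
neighbor in $H$, so $R$ is independent by~\eqref{free}, and
$N(R)\subseteq S$. Moreover, $S^+\subseteq R$ by Claim~\ref{succ}.
Now~\eqref{expand} gives
\[
2|R|\le |N(R)|\le |S|=|S^+|\le |R|.
\]
Hence $R$ and $S$ are both empty, which is impossible since
$V(C)\subseteq R\cup S$. So $C$ is a hamiltonian cycle of $G$.
\qqed

\end{document}
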